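\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathbb N}
\newcommand{\YY}{\mathbf Y}
\newcommand{\str}{\mathbf}
\newcommand{\zero}{\mathtt 0}
\newcommand{\one}{\mathtt 1}
\newcommand{\blank}{{\sqcup}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\demph}[1]{\textbf{#1}}

\title{Running time and metric entropy:\\ a short proof of a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
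We give a short proof of a theorem of Schr\"oder and Steinberg: in a represented
metric space, the metric entropy of the set of points with short names is at most
quadratic in the running time of the metric. The proof is one induction on the
number of computation steps. It runs the given machine on all pairs of names at
once, and keeps the runs synchronous by splitting the names into three classes at
each step. The resulting bound is linear instead of quadratic, which is optimal
up to a constant factor.
\end{abstract}

\tableofcontents

\section{Introduction}

Complexity theory measures the cost of a computation relative to an encoding of
the data. For discrete structures the choice of encoding rarely matters. For the
spaces of analysis it matters a great deal, and one would like to know which
costs no encoding can avoid.

\demph{Computable analysis} encodes points by infinite objects called names
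\cite{Wei00}. In the framework of Kawamura and Cook \cite{KC12}, which rests on
\demph{second-order complexity theory} \cite{KC96}, a name is a string function
that a machine consults as an oracle. One unavoidable cost comes from the size of
the space, as measured by its \demph{metric entropy} \cite{KT59}. Kawamura,
Steinberg and Ziegler relate the entropy of a compact metric space to the
relativized complexity of functions on it \cite{KSZ16}, and Steinberg relates it
to the running time of the metric \cite{Ste17}. Entropy can also be bounded
through a modulus of continuity of the representation \cite{KLSZ18,LZ20}. That
method suits names which are read from left to right. For oracle access it loses
an exponential, since a machine can choose among exponentially many queries.

Schr\"oder and Steinberg proved a quadratic bound for arbitrary representations
of arbitrary metric spaces \cite[Theorem~3.8]{SS17}. They first turn the machine
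for the metric into an approximate equality test (their Lemma~3.15). Next they
encode its dialogue with the oracle by a communication function, and establish a
length estimate and an exchange property involving three oracles (Lemma~3.16).
Finally they count the values of this function (Theorem~3.17). In their
conclusion they suggest that recording only the cells visited by the reading head
might remove the square, but expect this to complicate the proof.

This paper shows that nothing needs to be recorded. It is enough to keep track of
sets of names on whose pairs the machine is in a single configuration. This
replaces the equality test, the communication function, the exchange property and
the length estimate, and it removes the square as well.

The underlying ideas have clear sources. Comparing the runs on
$\pair\varphi\varphi$ and $\pair\varphi\psi$, using an interleaved pairing for
that purpose, and looking at single cells all come from \cite{SS17}. The
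splitting is a version of Yao's lower bound for the communication complexity of
equality \cite{Yao79}, see \cite[Chapter~1]{KN97}, in which only squares along
the diagonal are kept in place of all rectangles. No result from these sources is
used in the proof.

\subsection{The content of this paper}

Section~\ref{sec:rep} fixes the model of computation.
Section~\ref{sec:statement} states the linear bound, Theorem~\ref{thm:main}, and
deduces the theorem of Schr\"oder and Steinberg, with constant $1$, as
Corollary~\ref{cor:SS}. It also shows that linear growth is optimal, and
discusses how the length of a pair of names enters the statement.
Section~\ref{sec:proof} contains the whole proof and needs only the definitions.

\subsection{Notational conventions}

Let $\Sigma=\{\zero,\one\}$, and write $|\str a|$ for the length of a string
$\str a\in\Sigma^*$. For $j\geq1$ let $\str a_j$ be the $j$-th symbol of
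$\str a$, or the blank $\blank$ if $j>|\str a|$. The natural numbers are called
$\omega$ when they measure lengths or time, and $\NN$ when they are written in
binary as inputs. Thus the string $\one^{n+1}$ is the number $2^{n+1}-1\in\NN$.

We use the \demph{pairing} of \cite{SS17}. To form $\pair{\str a}{\str b}$, take
the strings $\str a\one$ and $\str b\one$, extend the shorter one by zeros until
the lengths agree, and interleave them, with $\str a$ in the odd positions. The
result has length $2\max\{|\str a|,|\str b|\}+2$. String functions are paired
pointwise: $\pair\varphi\psi(\str q):=\pair{\varphi(\str q)}{\psi(\str q)}$.

\section{Representations}\label{sec:rep}

Let $\B$ be the set of all functions from $\Sigma^*$ to $\Sigma^*$.

\begin{definition}
A \demph{representation} of a set $Y$ is a partial surjection
$\xi:\subseteq\B\to Y$. If $\xi(\varphi)=x$, then $\varphi$ is a \demph{name} of
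$x$. A \demph{represented metric space} $(\YY,d)$ consists of such a pair
$\YY=(Y,\xi)$ and a metric $d$ on $Y$.
\end{definition}

The space need not be compact or complete, and no condition is placed on $\xi$.

\subsection{Second-order complexity theory}

The \demph{length} of $\varphi\in\B$ is the function
$|\varphi|(n):=\max\{|\varphi(\str q)| : |\str q|\leq n\}$. For
$l\in\omega^\omega$ put
\[ K_l:=\{\varphi\in\B : |\varphi|(n)\leq l(n)\text{ for all }n\}. \]

Oracle Turing machines are deterministic and have a read-only answer tape, which
is initially blank. When a machine with oracle $\chi$ asks a query $\str q$, the
content of this tape is replaced by $\chi(\str q)$ at no cost. The machine reads
the tape one cell per step. For our purposes it is irrelevant whether a query
resets the heads or erases the query tape.

\begin{definition}\label{def:time}
A machine $M^?$ \demph{computes the metric} of $(\YY,d)$ if, for all names
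$\varphi,\psi$ and all $m\in\NN$, its run with oracle $\pair\varphi\psi$ and
input $m$ returns an integer $z$ such that
\begin{equation}\label{eq:approx}
  \Bigl|\,d\bigl(\xi(\varphi),\xi(\psi)\bigr)-\frac z{m+1}\Bigr|\leq\frac1{m+1}.
\end{equation}
Let $T:\omega^\omega\times\omega\to\omega$. The metric is \demph{computable in
time $T$ on $\YY\times\YY$} if, for some such machine, this run takes at most
$T(l,|m|)$ steps whenever the two names lie in $K_l$.
\end{definition}

Here $l$ bounds the lengths of the two names. This is how the time bound is
applied in \cite{SS17}, in the counting step of Theorem~3.17.
Remark~\ref{rem:length} treats the alternative of evaluating $T$ at the length of
the paired oracle.

\section{Metric entropy}

Throughout this section $(\YY,d)$ is a represented metric space with
representation $\xi$.

\begin{definition}
Let $K\subseteq Y$. The \demph{metric entropy} $\ent(K)(n)$ is the least
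$k\in\omega$ such that at most $2^k$ closed balls of radius $2^{-n}$ cover $K$,
or $\infty$ if there is none. Any $\nu:\omega\to\omega$ with $\nu\geq\ent(K)$ is
a \demph{modulus of total boundedness} of $K$.
\end{definition}

\subsection{Metric entropy and complexity}\label{sec:statement}

The main result needs a time bound only for the runs that compare a name with
itself.

\begin{theorem}[Linear entropy bound]\label{thm:main}
Let $M^?$ compute the metric and let $n,t\in\omega$. Let $A$ be a set of names
such that, for each $\varphi\in A$, the run with oracle $\pair\varphi\varphi$ and
input $\one^{n+1}$ takes at most $t$ steps. Then $\xi(A)$ is covered by at most
$3^t$ closed balls of radius $2^{-n}$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. The last sentence of the following
corollary is \cite[Theorem~3.8]{SS17}, where the modulus is
$CT(l,\cdot+2)^2+C$ for some constant $C$ independent of $l$.

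\begin{corollary}[The theorem of Schr\"oder and Steinberg]\label{cor:SS}
If $d$ is computable in time $T$ on $\YY\times\YY$, then for all
$l\in\omega^\omega$ and $n\in\omega$
\[ \ent(\xi(K_l))(n)\leq 2\,T(l,n+1). \]
In particular, $T(l,\cdot+2)^2+1$ is a modulus of total boundedness of $\xi(K_l)$
for every $l$.
\end{corollary}

\begin{proof}
Apply the theorem to the set of names in $K_l$ with $t=T(l,n+1)$, and use
$3^t\leq2^{2t}$. Since entropy is non-decreasing in $n$, it follows that
\[ \ent(\xi(K_l))(n)\leq\ent(\xi(K_l))(n+1)\leq 2\,T(l,n+2)\leq T(l,n+2)^2+1.
\qedhere \]
\end{proof}

\begin{example}[Optimality]\label{ex:discrete}
Give $Y=\Sigma^*$ the metric in which distinct points have distance $1$, and set
$\xi(\varphi):=\varphi(\one\one)$. A machine computes the metric as follows. It
asks the query $\one\one$ and compares each odd cell of the answer with the next
one. If all of them agree it returns $0$, and otherwise it returns its input $m$.
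This takes time $T(l,n)=c\,(l(2)+n+1)$ for a constant $c$.

Let $l_N(0)=l_N(1)=0$ and $l_N(k)=N$ for $k\geq2$. The set $\xi(K_{l_N})$
contains all strings of length $N$, so
\[ \ent(\xi(K_{l_N}))(1)\geq N, \qquad\text{while}\qquad T(l_N,2)=c\,(N+3). \]
Hence no sublinear function of $T$ can replace $2T$ in Corollary~\ref{cor:SS}.
\end{example}

\begin{remark}[The length of a pair]\label{rem:length}
Taken literally, the definitions in \cite[Section~2]{SS17} allow
$T(|\pair\varphi\psi|,|m|)$ steps. For names in $K_l$ the length of this oracle
is bounded by $2l+2$ rather than by $l$, a difference that the statement and the
proof in \cite{SS17} suppress. Theorem~\ref{thm:main} does not depend on the
convention. Under the literal one it applies, for any $T$, to the names with
$T(2|\varphi|+2,n+1)\leq t$. If $T$ is monotone in its first argument, this gives
Corollary~\ref{cor:SS} with $T(2l+2,\cdot)$ in place of $T(l,\cdot)$.

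Under the literal convention no proof can avoid such an adjustment. Every paired
oracle $\chi$ has $|\chi|(1)\geq2$, and hence $|\chi|(2)\leq|\chi|(|\chi|(1))$.
So the machine of Example~\ref{ex:discrete} runs, in the literal sense, in the
time $P(l,n)=c'(l(l(1))+n+1)$ for a constant $c'$. But $P(l_N,n)=c'(n+1)$ does
not depend on $N$, whereas $\ent(\xi(K_{l_N}))(1)\geq N$.
\end{remark}

\subsection{Proof of the main theorem}\label{sec:proof}

We need one property of the pairing.

\begin{lemma}\label{lem:pair}
If $\pair{\str a}{\str a}_j=\pair{\str b}{\str b}_j=\sigma$, then
$\pair{\str a}{\str b}_j=\sigma$.
\end{lemma}

\begin{proof}
If $\sigma$ is the blank, then $j$ exceeds both $2|\str a|+2$ and $2|\str b|+2$,
so it exceeds the length of $\pair{\str a}{\str b}$. Otherwise $j$ exceeds
neither, and $\pair{\str a}{\str b}_j$ equals $\pair{\str a}{\str a}_j$ for odd
$j$ and $\pair{\str b}{\str b}_j$ for even $j$.
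\end{proof}

By a \demph{configuration} we mean the state of the machine, its head positions,
the last query if there was one, and the contents of all tapes \emph{except the
answer tape}. A configuration and the symbol under the answer head determine the
next configuration. A machine that has halted keeps its configuration.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the input $m=\one^{n+1}$, so that $m+1=2^{n+1}$. Call a set $B\subseteq A$
\demph{$s$-synchronous} if the runs with the oracles $\pair\varphi\psi$, for
$\varphi,\psi\in B$, are all in the same configuration after $s$ steps. The set
$A$ itself is $0$-synchronous.

Every $s$-synchronous set $B$ splits into at most three $(s+1)$-synchronous sets.
Indeed, if no query has been asked yet, all its runs read a blank and $B$ is
already $(s+1)$-synchronous. Otherwise they share the last query $\str q$ and the
position $j$ of the answer head. Split $B$ into the sets
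\[ B_\sigma:=\bigl\{\varphi\in B :
   \pair{\varphi(\str q)}{\varphi(\str q)}_j=\sigma\bigr\},
   \qquad\sigma\in\{\zero,\one,\blank\}. \]
By Lemma~\ref{lem:pair} every run with $\varphi,\psi\in B_\sigma$ reads $\sigma$,
so $B_\sigma$ is $(s+1)$-synchronous.

By induction, $A$ is a union of at most $3^t$ non-empty $t$-synchronous sets. Let
$B$ be one of them and choose $\varphi\in B$. After $t$ steps the run with oracle
$\pair\varphi\varphi$ has halted. The distance it approximates is zero, so its
output $z$ is at most $1$ by \eqref{eq:approx}. For any $\psi\in B$ the run with
oracle $\pair\varphi\psi$ is in the same configuration, so it has also halted
with output $z$. By \eqref{eq:approx} again,
\[ d\bigl(\xi(\varphi),\xi(\psi)\bigr)\leq\frac{z+1}{2^{n+1}}\leq2^{-n}. \]
Thus $\xi(B)$ lies in the closed ball of radius $2^{-n}$ around $\xi(\varphi)$.
\end{proof}

\section{Conclusion}

Corollary~\ref{cor:SS} confirms that the square in the bound of Schr\"oder and
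Steinberg can be removed, and Example~\ref{ex:discrete} shows that the order of
growth is then the right one.

Only the last paragraph of the proof uses what the machine computes. The argument
therefore also covers the weaker hypothesis of \cite[Theorem~3.17]{SS17}. There a
machine running in time $T$ is only required to return, on input $\one^n$, the
answer $\one$ if the distance is at most $2^{-n-1}$ and the answer $\zero$ if it
exceeds $2^{-n}$. Perform the splitting for the input $\one^n$ and $t=T(l,n)$
steps. On each of the resulting sets the diagonal runs return $\one$, hence all
runs do, and all distances are at most $2^{-n}$. This gives
$\ent(\xi(K_l))(n)\leq2T(l,n)$, again in place of a quadratic bound.

The dependence on the pairing, already noted in \cite{SS17}, cannot be removed.
If $\pair{\str a}{\str b}$ began with an extra bit telling whether
$\str a=\str b$, the metric of Example~\ref{ex:discrete} would be computable in a
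time independent of $l$, and the theorem would fail.

\end{document}
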